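\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\cO}{\mathcal O}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\begin{document}

\baselineskip=16pt

\title{Logarithmic Cartan geometries and Calabi--Yau pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a compact K\"ahler log canonical Calabi--Yau pair, with
reduced boundary, carries a unimodular logarithmic Cartan geometry away
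from codimension two if and only if it is covered by a toric bundle over a
compact complex torus. Unimodularity is automatic when the boundary is
empty, and it cannot be omitted in general.
\\

\noindent
\textsc{R\'esum\'e.} Une paire de Calabi--Yau k\"ahl\'erienne compacte, log
canonique et \`a bord r\'eduit, porte une g\'eom\'etrie de Cartan
logarithmique unimodulaire hors de la codimension deux si et seulement si
elle est rev\^etue par un fibr\'e torique sur un tore complexe compact.
L'unimodularit\'e est automatique si le bord est vide, mais on ne peut pas
l'omettre en g\'en\'eral.
\end{abstract}

\maketitle

\section{Introduction}

Fix a complex Lie group $G$ with a closed complex subgroup $H$, and write
$\fg\supset\fh$ for their Lie algebras. Let $(M,D)$ be a log smooth pair,
that is, a connected complex manifold with a simple normal crossing
divisor. Throughout, $T$ stands for the logarithmic tangent sheaf
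$TM(-\log D)$ of the pair under consideration.

A \textit{logarithmic Cartan geometry} of type $G/H$ on $(M,D)$ consists of
a holomorphic principal $H$--bundle $p:E_H\to M$ and a form
$$
\omega\,\in\,H^0\bigl(E_H,\,\Omega^1_{E_H}(\log p^{-1}D)\otimes_\C\fg\bigr)
$$
with these properties:
\begin{itemize}
\item $\omega$ takes the value $v$ on the fundamental vector field of each
$v\in\fh$,
\item right translation by $h\in H$ pulls $\omega$ back to
$\mathrm{Ad}(h^{-1})\circ\omega$, and
\item $\omega:TE_H(-\log p^{-1}D)\to E_H\times\fg$ is an isomorphism of
vector bundles, including over $D$.
\end{itemize}
For $D=0$ this is a holomorphic Cartan geometry. Let $\fk$ be the largest
ideal of $\fg$ contained in $\fh$; it is zero if $G$ acts effectively on
$G/H$. Set
\begin{equation}\label{eE}
E\,:=\,E_H\times_H(\fg/\fk)\, .
\end{equation}
We call the geometry \textit{unimodular} if $c_1(E)=0$. Chern classes are
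taken with real coefficients.

A \textit{Calabi--Yau pair} is a log canonical pair $(X,D)$, with $X$ a
connected normal compact K\"ahler space and $D$ a reduced divisor, such that
$c_1(K_X+D)=0$. An open subset of $X$ is \textit{big} if its complement is
analytic of codimension at least two. A finite cover by a normal space is
\textit{quasi-\'etale} if it is \'etale over a big open subset.

A \textit{toric bundle} is a pair
$$
(Z,D_Z)\,=\,P\times_{(\C^*)^r}(F,D_F)\, ,
$$
where $P$ is a holomorphic principal $(\C^*)^r$--bundle over a compact
complex torus $A$, and $F$ is a smooth projective toric variety of dimension
$r\geq0$ with toric boundary $D_F$. We say that $(X,D)$ is \textit{covered
by a toric bundle} if there is a surjective holomorphic map
\begin{equation}\label{ecover}
\varphi\,:\,Z\,\longrightarrow\,X
\end{equation}
which, over some big open subset of $X$, is finite \'etale and satisfies
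$\varphi^{-1}(D)=D_Z$.

Biswas and McKay proved that a Calabi--Yau manifold with a holomorphic
Cartan geometry is covered by a torus, first in the projective case
\cite{BM1} and then in the K\"ahler case \cite{BM2}; see also Dumitrescu
\cite{Du}. Later work treats Moishezon and certain Fujiki manifolds
\cite{BM3,BCDG}, as well as branched geometries \cite{BD}. In all of these
the underlying space is a compact manifold. Cartan geometries with
logarithmic poles were introduced in \cite{BDM}, and they were studied in
\cite{BDMo} assuming that $T$ is trivial. Winkelmann \cite{Wi} classified
the log smooth K\"ahler pairs with trivial $T$. Druel and Lo Bianco
\cite{DL} showed that a log smooth projective pair with numerically flat $T$
is covered by a toric bundle; see also \cite{Iw}.

We extend the theorem of Biswas and McKay to singular spaces and to pairs.
We show that \textit{a Calabi--Yau pair carries a unimodular logarithmic
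Cartan geometry on a big open subset if and only if it is covered by a toric
bundle} (Theorem \ref{thm}). Unimodularity holds for every model when $D=0$.
For arbitrary $D$ it holds for all parabolic geometries, and whenever $H$ is
reductive. In particular, a Calabi--Yau space with klt singularities is a
finite quotient of a torus as soon as its regular locus has a holomorphic
Cartan geometry. In the projective case it suffices to have the geometry
near a single complete intersection curve (Corollary \ref{cor}). When
$D\neq0$ one might expect the theorem to hold for all models as well. We
disprove this in Section \ref{sex}.

As in \cite{BM1}, the plan is to present $T$ as a quotient of a flat vector
bundle. However, a logarithmic connection does not force Chern classes to
vanish, and the Beauville--Bogomolov decomposition fails for log canonical
pairs \cite{BFPT}. The main point is that $T$ stays semistable on each
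boundary component of a suitable model. This lets us extend the connection
across the exceptional divisors, and it makes the contribution of the
residues to the second Chern character vanish.

\section{Semistable sheaves on a Calabi--Yau pair}

Let $X$ be a normal compact K\"ahler space of dimension $n$, with a K\"ahler
class $\eta$. The degree of a torsionfree coherent sheaf $S$ is the number
$c_1(S)\cdot\eta^{n-1}$, computed on a resolution. Exceptional divisors pair
to zero with $\eta^{n-1}$, so the degree depends only on the restriction of
$c_1(S)$ to any big open subset of $X_\reg$. We will use three standard
facts.
\begin{itemize}
\item An injective homomorphism between reflexive sheaves of the same rank
and degree is an isomorphism.
\item A saturated subsheaf of a reflexive sheaf, given over a big open
subset, extends to a coherent saturated subsheaf over $X$
\cite[Lemma 2.3]{FO}.
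\item The reflexive tensor product of semistable sheaves is semistable
(apply \cite{Ch} to the Jordan--H\"older factors).
\end{itemize}

For a vector bundle $W$ on a log smooth pair, let
\begin{equation}\label{ejet}
0\longrightarrow T^*\otimes W\longrightarrow J(W)\longrightarrow W
\longrightarrow0
\end{equation}
be the sequence of logarithmic $1$--jets. The functor $J$ is exact, and the
splittings of \eqref{ejet} are the logarithmic connections on $W$.
Connections are not assumed to be flat. Define
$$
V_0\,:=\,T\, ,\qquad V_{k+1}\,:=\,J(V_k)\, .
$$
Each $V_k$ projects onto $T$, and is an iterated extension of bundles of the
form $(T^*)^{\otimes j}\otimes T$. On a singular pair these bundles are
defined over the log smooth locus. They extend coherently, by direct image
from a log resolution, and we use the same symbols for their reflexive
extensions.

\begin{lemma}\label{lss}
On a Calabi--Yau pair, the sheaves $V_k$ and $\bigwedge^jT^*$ are semistable
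of degree zero for every K\"ahler class.
\end{lemma}

\begin{proof}
Guenancia proved that on a compact K\"ahler log canonical pair, with $D$
reduced and $K_X+D$ nef, every torsionfree quotient of $T^*$ has nonnegative
degree for every K\"ahler class \cite[Theorem C]{Gu}. In our case
$\deg T^*=0$, so $T^*$ is semistable. The lemma follows by taking duals,
tensor products, direct summands and extensions.
\end{proof}

We call a Calabi--Yau pair $(Y,B)$ \textit{good} if it is
$\mathbb Q$--factorial and dlt, and $K_Y+B$ is Cartier. Log smooth
Calabi--Yau pairs are good. For a good pair, $Y$ is klt and the irreducible
components $B_i$ of $B$ are normal. We refer to \cite{Ko,Fu} for dlt pairs
and adjunction.

\begin{lemma}\label{lmodel}
After replacing a Calabi--Yau pair $(X,D)$ by a quasi-\'etale cover, there
are a good pair $(Y,B)$ and a bimeromorphic morphism $\pi:Y\to X$ such that
$B$ is the sum of the strict transform of $D$ and all the exceptional prime
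divisors.
\end{lemma}

\begin{proof}
For a suitable $m$, the sheaf $\cO_X(m(K_X+D))$ is a line bundle with zero
integral Chern class. It therefore comes from $H^1(X,\cO_X)$, and equals
$L^{\otimes m}$ for a line bundle $L$ with $c_1(L)=0$. The cyclic cover
defined by $\cO_X(K_X+D)\otimes L^{-1}$ is quasi-\'etale, and $K_X+D$
becomes Cartier on it. Replace $X$ by a connected component of this cover.

Every compact K\"ahler log canonical pair has a projective
$\mathbb Q$--factorial dlt modification $\pi:(Y,B)\to(X,D)$, with $B$ as in
the statement and $K_Y+B=\pi^*(K_X+D)$. See \cite[Theorem 3.1]{KK} in the
projective case and \cite[Theorem 3.1]{HLX} in general.
\end{proof}

\begin{lemma}\label{lbd}
Let $(Y,B)$ be good. Then the log smooth locus of $(Y,B)$ meets each $B_i$
in a big open subset of $B_i$. The restriction of $V_k$ to this subset
extends to a reflexive sheaf on $B_i$ which is semistable of degree zero for
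every K\"ahler class.
\end{lemma}

\begin{proof}
Consider a general point of a prime divisor of $B_i$. There the dlt pair is
either log smooth, or it has a transversal cyclic quotient singularity of
order $m>1$. In the second case the different has coefficient $1-1/m$. This
is impossible, because the different is integral when $K_Y+B$ is Cartier.
This proves the first assertion.

By adjunction $(B_i,(B-B_i)|_{B_i})$ is now a Calabi--Yau pair. The bundle
$T|_{B_i}$ is an extension of the logarithmic tangent bundle of this pair by
$\cO_{B_i}$. So it is semistable of degree zero by Lemma \ref{lss}, and the
same follows for $V_k|_{B_i}$.
\end{proof}

The next lemma is a variant of the negativity lemma of birational geometry.

\begin{lemma}\label{lneg}
Let $\pi:(Y,B)\to(X,D)$ be as in Lemma \ref{lmodel}, and let
$X^\circ\subset X_\reg$ be a big open subset over which $\pi$ is an
isomorphism. Let $S\subset V_k$ be a saturated subsheaf on $Y$ with
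$c_1(S)=0$ on $\pi^{-1}(X^\circ)$. Then $c_1(S)=0$ on $Y_\reg$.
\end{lemma}

\begin{proof}
We may assume that $n\geq2$. On $Y_\reg$ we can write $c_1(S)=[Q]-[N]$,
where $Q$ and $N$ are effective exceptional $\mathbb R$--divisors with no
common component. Let $\alpha$ be the pullback of a K\"ahler class of $X$,
and let $\eta$ be a K\"ahler class on $Y$. For $t>0$ put
$$
\beta_t\,:=\,\alpha+t\eta\, ,\qquad q_t(a,b)\,:=\,a\cdot b\cdot\beta_t^{n-2}\, .
$$
At the general point of $B_i$ the sheaf $S$ is a subbundle of $V_k$. Hence
Lemma \ref{lbd} gives $q_t(Q-N,B_i)\leq0$. All components of $N$ are among
the $B_i$, so
$$
q_t(N,N)\,\geq\,q_t(Q,N)\,\geq\,0\, .
$$

Suppose that $N\neq0$; then $q_t(N,\beta_t)>0$. As $\alpha^n>0$, we can fix
$c$ so large that $\delta:=c\alpha-\eta$ satisfies $q_t(\delta,\delta)>0$
and $q_t(\delta,\beta_t)>0$ for all small $t$. By the Hodge index theorem,
applied on a resolution, $q_t$ is negative semidefinite on the
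$(1,1)$--classes orthogonal to $\beta_t$. Thus $N$ and $\delta$ lie in the
same half of the closed positive cone of $q_t$, and
\begin{equation}\label{ehodge}
q_t(N,\delta)\,\geq\,0\, .
\end{equation}
Let $d\leq n-2$ be the dimension of $\pi(\mathrm{Supp}\,N)$. The number
$N\cdot\alpha^j\cdot\eta^{n-1-j}$ is nonnegative for all $j$, zero for
$j>d$, and positive for $j=d$. Therefore $q_t(N,\alpha)=O(t^{n-1-d})$, while
$q_t(N,\eta)$ is at least a positive multiple of $t^{n-2-d}$. This
contradicts \eqref{ehodge} for small $t$.

So $N=0$. Finally $Q\cdot\eta^{n-1}=\deg S\leq0$ by Lemma \ref{lss}, whence
$Q=0$.
\end{proof}

\section{Logarithmic connections on a Calabi--Yau pair}

A vector bundle is called \textit{flat} if it is associated to a linear
representation of the fundamental group. We recall a criterion for flatness.

Let $Y$ be a compact K\"ahler klt space with K\"ahler form $\eta$, and let
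$W$ be a reflexive sheaf on $Y$. There are a compact complex orbifold
$\widehat Y$, a bimeromorphic morphism $\rho:\widehat Y\to Y$, and an
orbifold vector bundle $\widehat W$ with the following property. Away from
an analytic subset $\Sigma\subset Y$ of codimension at least three, $\rho$
is an isomorphism, the orbifold charts are quasi-\'etale, and $\widehat W$
is the reflexive pullback of $W$ to these charts; see \cite{KO} and
\cite[Section 2]{ZZZ}. The orbifold second Chern character of $W$ satisfies
$$
\widehat{\mathrm{ch}}_2(W)\cdot\eta^{n-2}\,=\,
\int_{\widehat Y}\mathrm{ch}_2(\widehat W)\wedge\rho^*\eta^{n-2}\, .
$$

\begin{lemma}\label{lcrit}
If $W$ is semistable of degree zero and
$\widehat{\mathrm{ch}}_2(W)\cdot\eta^{n-2}=0$, then the reflexive pullback
of $W$ to some quasi-\'etale cover $Y'$ of $Y$ is a flat vector bundle. (For
$n=1$ the second condition is void.)
\end{lemma}

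\begin{proof}
By \cite[Theorems 1.3 and 1.7]{ZZZ}, applied with zero Higgs field, the
reflexive pullback $W'$ to a suitable $Y'$ is locally free, and its pullback
to a resolution is semistable with the same two numbers equal to zero. Such
a bundle on a compact K\"ahler manifold is flat \cite[Section 3]{Si},
\cite{Den}. The resolution has the same fundamental group as $Y'$ \cite{Ta},
so $W'$ is flat by the projection formula.
\end{proof}

For projective $Y$ and an ample class, this criterion goes back to
\cite{GKP,LT}.

\begin{lemma}\label{lres}
Let $(Y,B)$ be good, and let $W\subset V_k$ be a saturated subsheaf with
$c_1(W)=0$ on $Y_\reg$. Assume that $W$ has a logarithmic connection
$\nabla$ over a big open subset. Then the reflexive pullback of $W$ to some
quasi-\'etale cover of $Y$ is a flat vector bundle.
\end{lemma}

\begin{proof}
By Lemma \ref{lss}, $W$ is semistable of degree zero. So by Lemma
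\ref{lcrit} we only have to show that
$\widehat{\mathrm{ch}}_2(W)\cdot\eta^{n-2}=0$ when $n\geq2$.

Using Lemma \ref{lbd}, enlarge $\Sigma$, keeping its codimension at least
three, so that the pair is log smooth along $B\setminus\Sigma$. By Hartogs'
theorem $\nabla$ extends to a logarithmic connection on $\widehat W$ over
$Y\setminus\Sigma$. Its residue $R_i$ along $B_i$ is an endomorphism of the
vector bundle $W_i:=W|_{B_i\setminus\Sigma}$. Holomorphic functions on
$B_i\setminus\Sigma$ are constant, so the eigenvalues of $R_i$ are constant.
Let
$$
W_i\,=\,\bigoplus\nolimits_\lambda W_{i,\lambda}
$$
be the decomposition into generalized eigenbundles. Enlarging $\Sigma$ once
more, we may assume that the kernels of all $(R_i-\lambda)^j$ are
subbundles.

Since $W$ is saturated, $W_i\to V_k|_{B_i}$ is an injective map of sheaves.
So $\deg W_{i,\lambda}\leq0$ by Lemma \ref{lbd}. On the other hand,
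$\deg W_i=0$ because $c_1(W)=0$. Consequently
\begin{equation}\label{edeg}
\deg W_{i,\lambda}\,=\,0\qquad\text{for all }i\text{ and }\lambda\, .
\end{equation}

Next we find a smooth form $\gamma$ on $Y$ such that the
$(n-2,n-2)$--form
$$
\tau\,:=\,\eta^{n-2}-\db\gamma
$$
vanishes near $\Sigma$. If $n=2$, then $\Sigma$ is empty and we take
$\tau=1$. Let $n\geq3$. The local potentials of $\eta$ differ by real parts
of holomorphic functions, whose differentials form a cocycle in the sheaf
$\Omega^1_Y$ of K\"ahler differentials. So the $\db$--class of $\eta^{n-2}$
comes from $H^{n-2}(Y,\Omega_Y^{n-2})$. As $\dim\Sigma\leq n-3$, the set
$\Sigma$ has an $(n-2)$--complete neighborhood $U$
\cite[Theorems 1 and 2]{Dem}. The Andreotti--Grauert theorem gives
$H^{n-2}(U,\Omega_Y^{n-2})=0$. Thus $\eta^{n-2}$ has a smooth
$\db$--primitive on $U$, and we multiply it by a cutoff function to get
$\gamma$.

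We now use the classical expression of the Atiyah class in terms of
residues (compare \cite[Appendix B]{EV}). Let $\nabla^h$ be the Chern
connection of a Hermitian metric on $\widehat W$, and let $\Theta$ be its
curvature. Over $Y\setminus\Sigma$ write $\nabla+\db=\nabla^h+\Psi$. Then
$\Psi$ has type $(1,0)$, and as currents
$$
\db\Psi\,=\,2\pi\sqrt{-1}\sum\nolimits_iR_i\,[B_i]-\Theta\, .
$$
Apply Stokes' theorem to $\tr(\Psi\wedge\Theta)\wedge\tau$, which has
compact support in $Y\setminus\Sigma$. We obtain
\begin{equation}\label{estokes}
\int_{\widehat Y}\tr(\Theta^2)\wedge\rho^*\eta^{n-2}
\,=\,\int_{\widehat Y}\tr(\Theta^2)\wedge\rho^*\tau
\,=\,2\pi\sqrt{-1}\sum_i\int_{B_i}\tr(R_i\Theta)\wedge\tau\, .
\end{equation}

Choose a smooth connection on $W_i$, compatible with the holomorphic
structure, that preserves all the subbundles $\ker(R_i-\lambda)^j$. Let
$\Theta_i$ be the $(1,1)$--part of its curvature. The difference
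$\Theta|_{B_i}-\Theta_i$ is $\db$--exact and $R_i$ is holomorphic, so we may
replace $\Theta$ by $\Theta_i$ in the last integral in \eqref{estokes}. On
$W_{i,\lambda}$ the form $\Theta_i$ preserves the filtration by these
kernels, while $R_i-\lambda$ lowers it. Hence
$$
\int_{B_i}\tr(R_i\Theta_i)\wedge\tau\,=\,
\sum_\lambda\lambda\int_{B_i}\tr(\Theta_i|_{W_{i,\lambda}})\wedge\tau\, .
$$
In each term we may use instead the curvature of a metric on an extension of
$\det W_{i,\lambda}$ to a resolution of $B_i$, and then replace $\tau$ by
$\eta^{n-2}$. So each term is a multiple of $\deg W_{i,\lambda}$. By
\eqref{edeg}, the integrals in \eqref{estokes} vanish.
\end{proof}

\section{Flat vector bundles on a Calabi--Yau pair}

For log smooth projective pairs, the conclusion of the next lemma follows
from \cite[Corollary 1.7]{DL} once $T$ is known to be numerically flat. We
give a proof that covers singular K\"ahler pairs.

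\begin{lemma}\label{lflat}
Let $(Y,B)$ be a Calabi--Yau pair. Suppose that there are a flat vector
bundle $W$ on $Y$ and a generically surjective homomorphism $W\to T$. Then
$(Y,B)$ is covered by a toric bundle, by a map $\varphi:Z\to Y$ with
$K_Z+D_Z=\varphi^*(K_Y+B)$. If $(Y,B)$ is log smooth, then $\varphi$ can be
taken finite \'etale.
\end{lemma}

\begin{proof}
\textit{The monodromy.} Let $L\subset\Omega^j$ be an invertible subsheaf on
a resolution of $Y$. Over a big open subset of $Y$ it is a subsheaf of
$\bigwedge^jT^*$, so its degree is at most zero by Lemma \ref{lss}. A
nonzero section of a positive power of $L$ therefore has no zeros on that
subset, and the ratio of two such sections is constant. Thus
$\kappa(L)\leq0$. A compact K\"ahler manifold having no invertible subsheaf
$L\subset\Omega^j$ with $\kappa(L)=j>0$ is special, and the linear
representations of its fundamental group have virtually abelian image
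\cite[Theorems 2.27 and 7.8]{Ca}; see also \cite{CCE}. The fundamental group
of the resolution maps onto $\pi_1(Y)$. So, after a finite \'etale cover,
the monodromy group of $W$ is abelian and torsionfree. Then $W$, its dual
and its exterior powers have filtrations whose successive quotients are flat
line bundles.

\textit{Local freeness of $T$.} Let $S$ be the kernel of $W\to T$, and let
$s$ be its rank. Both $W$ and $T$ are semistable of degree zero, so
$\deg S=0$. Project $\det S\subset\bigwedge^sW$ to the top quotient of the
smallest step of the filtration that contains it. This is a nonzero map to a
flat line bundle, hence an isomorphism. So $\det S$ is a flat line bundle,
and it is a subbundle of $\bigwedge^sW$. It consists of decomposable
vectors, and thus $S$ is a subbundle of $W$. Comparing degrees, we get
$T=W/S$.

\textit{Reduction to a log smooth pair.} Here we use an argument familiar
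from the Lipman--Zariski problem (compare \cite{Dr}). If $(Y,B)$ is log
smooth, let $(Z,D_Z)=(Y,B)$. Otherwise let $\nu:Z\to Y$ be a functorial log
resolution, and let $D_Z$ be the sum of the strict transform of $B$ and the
exceptional prime divisors $N_j$. Local flows preserving $B$ lift to $Z$
(see \cite[Corollary 4.7]{GKK}). This gives a homomorphism of vector bundles
$$
\nu^*T\,\longrightarrow\,TZ(-\log D_Z)\, .
$$
The divisor of its determinant is $-\sum a_jN_j$, where $a_j\geq0$ is the
log discrepancy of $N_j$. This divisor is effective, so all $a_j$ vanish and
the homomorphism is an isomorphism. We now work on the Calabi--Yau pair
$(Z,D_Z)$, where again $T=W/S$.

\textit{The Albanese map.} A nonzero holomorphic $1$--form on $Z$ is a
section of $T^*\subset W^*$. It has no zeros as such, because $W^*$ is
filtered by flat line bundles. So for the Albanese map $a:Z\to A$, the
homomorphism $T\to a^*TA$ is surjective. In particular $a$ is a submersion,
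and $b_1(Z)\leq2n$. The same is true for every finite \'etale cover of $Z$,
so we may assume that $b_1(Z)$ is maximal among these covers. The Stein
factorization of $a$ is \'etale over $A$, hence a torus. By the universal
property of $A$, the fibers of $a$ are connected.

The monodromy of $W$ factors through
$H_1(Z,\mathbb Z)/\mathrm{torsion}=\pi_1(A)$. Hence $W$ is trivial on each
fiber $F$. As $c_1(S)=0$, the map from $F$ to a Grassmannian defined by
$S|_F$ is constant, so $T|_F$ is trivial. Grauert's theorem gives
$T=a^*a_*T$. It follows that local vector fields on $A$ lift to logarithmic
vector fields on $Z$. Their flows show that $(Z,D_Z)\to A$ is a locally
trivial holomorphic bundle of pairs. The fiber $(F,D_F)$ is log smooth, and
its logarithmic tangent bundle is trivial, being the kernel of a surjection
between trivial bundles.

The action of $\pi_1(A)$ on $H^1(F,\mathbb Z)$ preserves the Hodge
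decomposition, and also the polarization given by a K\"ahler class of $Z$.
It therefore has finite image, and becomes trivial after a finite \'etale
base change. The Leray spectral sequence degenerates, so the resulting cover
of $Z$ has first Betti number $b_1(A)+b_1(F)$. By maximality, $b_1(F)=0$.

\textit{The fiber} (compare \cite{Wi}). Contracting a holomorphic $2$--form
on $F$ with a global vector field gives a holomorphic $1$--form, which must
be zero. The global vector fields span $TF$ away from $D_F$. So
$h^{2,0}(F)=0$, and $F$ is projective. Since $b_1(F)=0$, the identity
component $\Gamma$ of $\mathrm{Aut}(F,D_F)$ is a linear algebraic group. It
acts transitively on $F\setminus D_F$. It is commutative, because global
logarithmic $1$--forms are closed, and so this action is simply transitive.

If $\Gamma$ contained an additive subgroup $\C$, some logarithmic $1$--form
would restrict on an orbit to $dz$, which is not logarithmic at infinity.
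Hence $\Gamma=(\C^*)^r$, and $F$ is toric with boundary $D_F$. The group
$\mathrm{Aut}(F,D_F)/\Gamma$ is the finite group of symmetries of the fan.
After one more finite \'etale base change, the structure group of $Z\to A$
reduces to $\Gamma$.
\end{proof}

\section{Cartan geometries and Calabi--Yau pairs}

Let $(E_H,\omega)$ be a logarithmic Cartan geometry on a log smooth pair.
The form $\omega$ identifies $T$ with $E_H\times_H(\fg/\fh)$, so the bundle
$E$ in \eqref{eE} comes with a surjection $\phi_0:E\to T$. Local sections of
$E$ are $H$--equivariant functions $f$ on $E_H$ with values in $\fg/\fk$.
For such an $f$, the logarithmic form
\begin{equation}\label{econn}
\nabla f\,:=\,df+[\omega,f]
\end{equation}
is equivariant and vanishes on the fundamental vector fields. Hence
\eqref{econn} defines a logarithmic connection on $E$. Let $s:E\to J(E)$ be
the corresponding splitting, and define inductively
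$$
\phi_{k+1}\,:=\,J(\phi_k)\circ s\,:\,E\,\longrightarrow\,V_{k+1}\, .
$$

We say that a subbundle of some $V_k$ is \textit{admissible} if it projects
onto $T$ and has a logarithmic connection.

\begin{lemma}\label{ljet}
For large $k$, the map $\phi_k$ identifies $E$ with an admissible subbundle
of $V_k$.
\end{lemma}

\begin{proof}
Put $\fg_0:=\fh$ and $\fg_{k+1}:=\{v\in\fg_k\mid[\fg,v]\subset\fg_k\}$.
These $H$--modules decrease and stabilize at $\fk$. We claim that the
fiberwise kernel of $\phi_k$ is $E_k:=E_H\times_H(\fg_k/\fk)$. This is clear
for $k=0$. If it holds for $k$, then the fiberwise kernel of $J(\phi_k)$ is
$J(E_k)$. So the kernel of $\phi_{k+1}$ is the kernel of the second
fundamental form $E_k\to T^*\otimes(E/E_k)$ of $\nabla$. By \eqref{econn},
this form sends $f$ to $[\omega,f]$ modulo $\fg_k$. Since $\omega$ is onto
$\fg$ at every point, its kernel is $E_{k+1}$. This proves the claim. The
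lemma follows, because $\phi_k$ lifts $\phi_0$.
\end{proof}

From now on $(X,D)$ is a Calabi--Yau pair, and $X^\circ$ denotes a big open
subset contained in its log smooth locus.

\begin{lemma}\label{lempty}
If $D=0$, then every admissible bundle $E$ over $X^\circ$ has $c_1(E)=0$.
\end{lemma}

\begin{proof}
Let $\widetilde X\to X$ be a log resolution which is an isomorphism over
$X_\reg$. Note that $H^2(X_\reg,\C)=H^2(X^\circ,\C)$. Since $E$ extends to a
coherent sheaf on $X$, the class $c_1(E)$ is the restriction of a class of
type $(1,1)$ on $\widetilde X$.

The class $c_1(E)$ is also represented by a multiple of the curvature of
$\det E$. This is a holomorphic $2$--form, and it extends to $X_\reg$. As
$X$ is log canonical, local sections of its canonical sheaf extend to
$\widetilde X$ with logarithmic poles along the exceptional divisor. By
\cite[Theorem 1.5]{KS}, this extension property for $n$--forms implies the
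same for forms of every degree. So $c_1(E)$ lies in $F^2$ for the mixed
Hodge structure on $H^2(X_\reg,\C)$. The image of $H^2(\widetilde X,\C)$ is
a pure Hodge substructure of weight two, in which a $(1,1)$--class belonging
to $F^2$ is zero.
\end{proof}

\begin{lemma}\label{ladm}
If there is an admissible bundle $E\subset V_k$ over $X^\circ$ with
$c_1(E)=0$, then $(X,D)$ is covered by a toric bundle. The map $\varphi$ in
\eqref{ecover} can be taken finite \'etale if $(X,D)$ is log smooth. It can
be taken finite, with $Z$ a compact torus, if $X$ is klt and $D=0$.
\end{lemma}

\begin{proof}
Pass to a quasi-\'etale cover and take $\pi:(Y,B)\to(X,D)$ as in Lemma
\ref{lmodel}. In the log smooth case simply take $Y=X$. Shrink $X^\circ$ so
that $\pi$ is an isomorphism over it.

Let $s:E\to J(E)\subset V_{k+1}$ be given by the connection. The subbundles
$E$ and $s(E)$ extend coherently to $X$, and so they determine saturated
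subsheaves $W\subset V_k$ and $W'\subset V_{k+1}$ on $Y$. By Lemma
\ref{lneg}, both have zero first Chern class on $Y_\reg$. The projection
$V_{k+1}\to V_k$ maps $W'$ injectively to $W$. Their ranks and degrees
agree, so $W'\to W$ is an isomorphism. Consider the big open subset of $Y$
on which the pair is log smooth and $W$ is a subbundle of $V_k$. There we
have $W'\subset J(W)$, because this inclusion holds over $X^\circ$. Thus the
inverse of $W'\to W$ is a logarithmic connection on $W$ over that subset.

By Lemma \ref{lres}, $W$ becomes a flat vector bundle on a quasi-\'etale
cover of $Y$. This cover is \'etale if $Y$ is smooth. The projection
$W\to T$ is generically surjective, so Lemma \ref{lflat} applies to the
cover. This produces $\varphi:Z\to X$ with $K_Z+D_Z=\varphi^*(K_X+D)$, and
$\varphi$ is \'etale in the log smooth case.

If $X$ is klt and $D=0$, there are no divisors of log discrepancy zero over
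$X$ or over its quasi-\'etale covers. So $D_Z=0$, and $Z$ is a compact
torus. The pullback of a K\"ahler form of $X$ is semipositive, and positive
somewhere. Its average under translations is a K\"ahler form in the same
class, and hence $\varphi$ is finite.
\end{proof}

\begin{theorem}\label{thm}
For a Calabi--Yau pair $(X,D)$, the following are equivalent.
\begin{enumerate}
\item Some big open subset $X^\circ$ carries a unimodular logarithmic Cartan
geometry.
\item The sheaf $T$ has a logarithmic connection over some big open subset
$X^\circ$.
\item The pair $(X,D)$ is covered by a toric bundle.
\end{enumerate}
A logarithmic Cartan geometry on $X^\circ$ is automatically unimodular if
$D=0$, or if one of the Lie algebras $\fg/\fk$ and $\fh/\fk$ is unimodular.

In \textup{(3)}, the covering can be taken finite \'etale if $(X,D)$ is log
smooth. If $X$ is klt and $D=0$, it can be taken to be a quasi-\'etale cover
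by a compact complex torus.
\end{theorem}

\begin{proof}
Lemmas \ref{ljet} and \ref{ladm} show that (1) implies (3), with the two
refinements.

Assume (3). The logarithmic tangent bundle of the toric fiber is trivialized
by the Lie algebra of $(\C^*)^r$. Hence $TZ(-\log D_Z)$ is the pullback of
the Atiyah bundle $TP/(\C^*)^r$ from $A$. The latter is an extension of one
trivial bundle by another. It is flat, because $H^1(A,\C)$ maps onto
$H^1(A,\cO_A)$. Over a big open subset on which $\varphi$ is finite \'etale,
$\varphi_*\varphi^*T$ therefore has a holomorphic connection. So does its
direct summand $T$, which gives (2).

Assume (2). The connection form and the soldering form on the frame bundle
of $T$ together define a logarithmic Cartan geometry, with $G$ the affine
group of $\C^n$ and $H=\mathrm{GL}(n,\C)$. Here $\fk=0$ and $\fh$ is
unimodular. So (1) follows once the assertion on unimodularity is proved.

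For $D=0$ that assertion follows from Lemmas \ref{ljet} and \ref{lempty}. If
$\fg/\fk$ is unimodular, then the character of $H$ defining $\det E$ is
locally constant, so $c_1(E)=0$. If $\fh/\fk$ is unimodular, the same
argument applies to $\ker\phi_0=E_H\times_H(\fh/\fk)$, and then
$c_1(E)=c_1(T)=0$.
\end{proof}

Toric fibers occur even when $D=0$. The join of two smooth cubic curves
lying in disjoint planes of $\PP^5$ is a log canonical threefold with
trivial canonical bundle. Blowing up the two curves gives a toric bundle,
with fiber $\PP^1$, over their product.

\begin{corollary}\label{cor}
Let $X\subset\PP^N$ be a klt projective variety of dimension $n\geq2$ with
$c_1(K_X)=0$. Let $C\subset X_\reg$ be a curve cut out on $X$ by $n-1$
hyperplanes. If some neighborhood of $C$, in the Euclidean topology, carries
a holomorphic Cartan geometry, then $X$ has a quasi-\'etale cover by an
abelian variety. The cover is \'etale if $X$ is smooth.
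\end{corollary}

\begin{proof}
The curve $C$ is connected, so we may take the neighborhood
$U\subset X_\reg$ connected. Every meromorphic function $f$ on $U$ is
rational. Indeed, $C$ is the inverse image of a line under a finite linear
projection $X\to\PP^n$. Let $(e_j)$ be a basis of $\C(X)$ over $\C(\PP^n)$.
The traces of the functions $fe_j$ are meromorphic near the line, hence
rational \cite{Cho}. They are the coordinates of $f$ in the basis dual to
$(e_j)$ under the trace form.

Let $E\subset V_k$ be the admissible bundle on $U$ given by Lemma
\ref{ljet}. Apply the preceding remark to ratios of Pl\"ucker coordinates in
rational frames. It shows that $E$ and $s(E)$ are restrictions of algebraic
saturated subsheaves $W\subset V_k$ and $W'\subset V_{k+1}$. By the identity
principle, $W'\subset J(W)$ wherever $W$ is a subbundle. Consider the locus
in $X_\reg$ where $W$ and $W'$ are subbundles, $W'\to W$ is an isomorphism,
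and $W\to T$ is onto. It is Zariski open and contains $C$. It is big,
because $C$ meets every divisor. Over this locus $W$ is admissible, so
Lemmas \ref{lempty} and \ref{ladm} apply. The resulting torus is finite over
$X$, hence projective.
\end{proof}

\section{Cartan geometries that are not unimodular}\label{sex}

Let $(M,D)$ be log smooth, and let $f:M\setminus D\to G/H$ be holomorphic.
Suppose that $M$ is covered by open sets $U_j$, equipped with holomorphic
maps $g_j:U_j\setminus D\to G$ such that
\begin{itemize}
\item[(a)] $g_j^{-1}g_l$ extends to a holomorphic map $U_j\cap U_l\to G$,
\item[(b)] $g_j^{-1}dg_j$ is a logarithmic form on $U_j$,
\item[(c)] $f_j:=g_j^{-1}\cdot f$ extends to a holomorphic map
$U_j\to G/H$.
\end{itemize}
By (a), the trivial $G$--bundle on $M\setminus D$ extends to a bundle $E_G$
on $M$ with local sections $g_j$. By (b), the trivial connection is
logarithmic on $E_G$. By (c), $f$ defines a reduction $E_H\subset E_G$ over
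all of $M$. The restriction of the connection form to $E_H$ is a logarithmic
Cartan geometry exactly when
\begin{itemize}
\item[(d)] the homomorphisms $(g_j^{-1})_*\circ df:T|_{U_j}\to f_j^*T(G/H)$,
which are holomorphic by (b) and (c), are isomorphisms.
\end{itemize}

\begin{proposition}\label{pex}
For every $n\geq3$ there is a log smooth projective Calabi--Yau pair of
dimension $n$ which carries a logarithmic Cartan geometry, defined
everywhere, and is not covered by a toric bundle. In dimension two there is
a Calabi--Yau pair which carries a logarithmic Cartan geometry on a big open
subset and is not covered by a toric bundle.
\end{proposition}

\begin{proof}
Let $S$ be the blowup of $\PP^1\times\PP^1$, with coordinates $(u,z)$, at
the point $(0,1)$. Let $D_S$ be the strict transform of the toric boundary.
Put $X:=S\times\PP^1$, with coordinate $t$ on the second factor, and
$$
D\,:=\,(D_S\times\PP^1)+(S\times\{0,\infty\})\, .
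$$
The form $\Omega:=du\wedge dz\wedge dt/(uzt)$ trivializes $K_X+D$. The
Euler characteristic of $S\setminus D_S$ is $1$, and it equals
$c_2(TS(-\log D_S))$. So $c_2(T)\neq0$ on $X$. If $(X,D)$ were covered by a
toric bundle, then by Theorem \ref{thm} the covering could be taken \'etale,
and the pullback of $T$ would be flat. Hence it is not covered by one.

Let $G$ be the group of the transformations
$$
(\xi_1,\xi_2,\xi_3)\longmapsto
(a_1\xi_1+b_1,\ a_2\xi_2+b_2,\ a_3\xi_3+c_0+c_1\xi_1+c_2\xi_2+c_3\xi_1\xi_2)
$$
of $\C^3=G/H$, with $a_1a_2a_3\neq0$. It contains the diagonal matrices and
the element $\sigma(\xi):=(\xi_1,\xi_2,\xi_3+\xi_1\xi_2)$. Define
$f:X\setminus D\to\C^3$ by
$$
f\,=\,(x,y,t)\,:=\,\bigl(u,\ t(1-z)/u,\ t\bigr)\, ,
$$
and put $t':=t-xy=tz$. Then
\begin{equation}\label{ejac}
dx\wedge dy\wedge dt\,=\,-tt'\,\Omega\, .
\end{equation}
On a small open set $U\subset X$, choose meromorphic functions $a$ and $b$
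whose divisors are the parts of $\dv(x)$ and $\dv(y)$ supported on $D$. Then
$x/a$ and $y/b$ are holomorphic on $U$. From $xy=t(1-z)$ we get
\begin{equation}\label{ediv}
\dv(ab)\,=\,\dv(t)-\{z=\infty\}\,=\,\dv(t')-\{z=0\}\, .
\end{equation}
We may assume that $U$ misses one of the divisors $\{z=0\}$ and
$\{z=\infty\}$. Accordingly, set
$$
g\,:=\,
\begin{cases}
\diag(a,b,t)&\text{if $U$ misses }\{z=0\},\\
\sigma\circ\diag(a,b,t')\circ\sigma^{-1}&\text{if $U$ misses }\{z=\infty\}.
\end{cases}
$$
Condition (b) is clear. The map $g^{-1}\cdot f$ equals $(x/a,y/b,1)$ in the
first case and $\sigma(x/a,y/b,1)$ in the second, which gives (c).

Changing $a$ and $b$ by units multiplies $g$ on the right by a holomorphic
map to $G$. Where both formulas apply, $t/(ab)$ and $t'/(ab)$ are units by
\eqref{ediv}. Since $\sigma$ commutes with $\diag(a,b,ab)$, each formula
then gives $\diag(a,b,ab)$ multiplied on the right by a holomorphic map to
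$G$. This proves (a).

The Jacobian determinant of $g$, as a transformation of $\C^3$, is $abt$ in
the first case and $abt'$ in the second. By \eqref{ediv} it is always a unit
times $tt'$. So (d) follows from \eqref{ejac}. This settles $n=3$. For
$n>3$, take the product with an abelian variety carrying its translation
structure.

For the surface, let $X$ be the quadric cone $\PP(1,1,2)$, with weighted
coordinates $[x:y:t]$, and let $D$ be the sum of the conics $\{t=0\}$ and
$\{t=xy\}$. They avoid the vertex and meet transversally at two points, and
$K_X+D\sim0$. Let $X^\circ$ be the complement of these two points in
$X_\reg$. The group $G:=\mathrm{Aut}(X)$ is transitive on $X_\reg=G/H$, and
we let $f$ be the inclusion.

Each conic is fixed pointwise by a subgroup $\C^*\subset G$, which fixes $x$
and $y$ and rescales $t$, respectively $t-xy$. Near a point of
$D\cap X^\circ$, let $g$ be this one--parameter subgroup evaluated on a
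local equation of the conic. Away from $D$ let $g=1$. In suitable local
coordinates $(v,w)$, the conic is $\{w=0\}$, the subgroup rescales $w$, and
we can use $w$ as local equation. Then $g^{-1}\cdot f=(v,1)$ and
$(g^{-1})_*\circ df=(dv,dw/w)$. So (a)--(d) hold on $X^\circ$.

Every big open subset of $X_\reg$ is simply connected. A covering
\eqref{ecover} would therefore be bimeromorphic, with $Z$ a toric surface.
The characters of its torus would give two multiplicatively independent
rational functions, modulo constants, with divisors supported on $D$. But
every such function is a constant times a power of $t/(t-xy)$.
\end{proof}

Thus unimodularity cannot be removed from Theorem \ref{thm} in any dimension
$n\geq2$. We do not decide here whether it can be removed for a geometry
defined on the whole of a log smooth surface.

\end{document}
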